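\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\T}{\mathcal{T}}
\begin{document}

\title{Exact Results for the Turnover in Bimolecular Reactions of Langevin Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the contact reaction $A+B\to B$ with Langevin dynamics without sink approximations or interpolation formulas. In every dimension and at every concentration, the target rate constant is proved to decrease strictly with the friction $\gamma$, and the trapping rate constant to have a maximum at finite, nonzero $\gamma$. The exact low friction law is found in one, two and three dimensions. For dilute traps of radius $R$ and volume fraction $\phi$ in three dimensions, the maximum lies at $\gamma R\propto\phi^{3/7}$ and falls short of the collision rate constant by a fraction proportional to $\phi^{4/7}$. The existing theory gives $2/5$ for both exponents. One reason for the difference is that the rate constant of a single sphere departs from its ballistic value as $(\gamma R)^{4/3}$, and not linearly as in the Collins--Kimball formula.
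\end{abstract}

\maketitle

\section{Introduction}

When reactants have inertia, the kinetics of the contact reaction $A+B\to B$ depends qualitatively on which species moves. Bicout, Berezhkovskii and Szabo (BBS) \cite{BBS} compared the target problem, in which only the $B$'s move, with the trapping problem, in which only $A$ moves. They concluded that the steady-state rate constant decreases with the friction $\gamma$ in the first case and turns over in the second. Their theory, which extends work on escape from an interval \cite{BBSW}, multiplies two approximations: a sink in velocity space at low friction and the Collins--Kimball solution at high friction. It was tested by simulation in one dimension, where close agreement required an adjusted constant.

Exact solutions of the underlying Klein--Kramers problem are scarce. They exist for a half-line \cite{MW} and, in the undamped case, for the mean exit time from an interval \cite{MP,Burk}. The absorbing sphere has been treated by moment methods \cite{sphere}, and in aerosol physics by interpolation and simulation \cite{aero}. Related work concerns the crossover from ballistic to diffusive trapping \cite{BBW} and the optimal persistence of lattice searchers \cite{TVB}. We know of no proof of either conclusion of BBS in three dimensions, and of no controlled calculation of the position or height of the maximum.

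Here we supply these. Let the mass and $k_BT$ be unity. Denote by $c$ the concentration of $B$'s, by $R$ the contact radius and by $\bar v$ the mean speed. The cross section is $\sigma=\omega R^{d-1}$, where $\omega$ is the volume of the unit ball in $d-1$ dimensions ($\omega=1$ for $d=1$). The collision rate constant is $\kappa=\sigma\bar v$. Our results are as follows.

(i) For all $d$, $c$ and $R$, $k_{\rm targ}$ is strictly decreasing in $\gamma$, whereas $k_{\rm trap}$ attains its maximum at some $0<\gamma_*<\infty$.

(ii) For $d=1$ and $\gamma\to0$,
\begin{equation}
\frac{\kappa}{k_{\rm trap}}=\frac{2}{3\pi}\ln\frac{B_0c}{\gamma}+o(1),\qquad
B_0=3\sqrt2\,e^{15/4+\gamma_{\rm E}/2}\approx240.8,
\label{r1}
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. For $d=2,3$ the rate constant initially rises as $\gamma^{(d-1)/3}$. The coefficient is given at every concentration by Eq.~(\ref{alpha}).

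(iii) For $d=3$ the long-time target rate coefficient is $\kappa[1-C(\gamma R)^{4/3}(1+o(1))]$ as $\gamma R\to0$. The number $C$ is defined by Eq.~(\ref{C}) and satisfies $0<C<2/3$.

(iv) For $d=3$ and $\phi=4\pi R^3c/3\to0$, every maximizer $\gamma_*$ obeys
\begin{equation}
\gamma_*R\sim\left(\frac{9a\phi}{16C}\right)^{3/7},\qquad
1-\frac{k_{\rm trap}(\gamma_*)}{\kappa}\sim\frac{7C}{3}\left(\frac{9a\phi}{16C}\right)^{4/7},
\label{r2}
\end{equation}
where $\sim$ means that the ratio tends to one, and
\begin{equation}
a=\sqrt{\frac{\pi}{8}}\left[1-\frac{8}{\pi}(1-\ln2)\right]\approx0.1370.
\label{a}
\end{equation}

Friction has two opposing effects. It speeds up slow particles, which helps trapping. It also bends the trajectory back into regions already searched, which hinders trapping. The sink model contains only the first effect. In three dimensions the second comes mainly from particles with speed of order $(\gamma R)^{1/3}$, which can turn around within a distance $R$. They carry a fraction of order $(\gamma R)^{4/3}$ of the collision flux.

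Section~\ref{s2} expresses both problems through the volume swept by a moving sphere and settles the target problem. Section~\ref{s3} treats trapping at low friction and establishes the turnover. Section~\ref{s4} locates the maximum in three dimensions, and Section~\ref{s5} is a summary. The constant $B_0$ is evaluated in the Appendix.

\section{Swept Volume and the Target Problem}
\label{s2}

In this section we derive a formula for the rate at which a sphere sweeps new volume, and then average it over trajectories. The mobile particle obeys
\begin{equation}
dv_t=-\gamma v_t\,dt+\sqrt{2\gamma}\,dW_t,\qquad X_t=\int_0^tv_r\,dr,
\end{equation}
where $W$ is a standard Wiener process. The symbol $\E$ denotes the average over trajectories with Maxwellian $v_0$, and $\E_v$ the average with $v_0=v$. Brackets $\langle\cdots\rangle$ denote the average over the Maxwell density $f_{\rm eq}$. We write $x_+=\max(x,0)$, and use $K$ for positive constants that depend only on $d$ and may change from line to line.

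Let $V_t$ be the volume within distance $R$ of the path up to time $t$, excluding the initial ball. At $t=0$ the $B$'s are Poisson distributed outside the contact sphere of $A$. The survival probabilities and steady-state rate constants are therefore
\begin{equation}
S_{\rm targ}(t)=e^{-c\E V_t},\qquad S_{\rm trap}(t)=\E e^{-cV_t},\qquad
k^{-1}=c\int_0^\infty S(t)\,dt .
\end{equation}
By Jensen's inequality, $k_{\rm trap}\le k_{\rm targ}$.

\subsection{Effective Length of a Trajectory}

Define the effective length $\ell_t=V_t/\sigma$ and the arc length $L_t=\int_0^t|v_r|dr$. Let $n$ range over unit vectors, with surface measure $dn$. The map $(t,n)\mapsto X_t+Rn$ has Jacobian $R^{d-1}|n\cdot v_t|$. By Sard's theorem, almost every point $y$ is crossed by the moving sphere only transversally. Such a point is swept for the first time at $t$ precisely when $y=X_t+Rn$ with $n\cdot v_t>0$ and $|y-X_r|\ge R$ for all $r\le t$. Changing variables, we obtain for almost every $t$
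\begin{equation}
\dot\ell_t=\frac1\omega\int dn\,(n\cdot v_t)_+\,
\mathbf 1\!\left[n\cdot(X_r-X_t)\le\frac{|X_r-X_t|^2}{2R}\ \text{ for all }r\le t\right].
\label{sweep}
\end{equation}
Without the indicator the right-hand side equals $|v_t|$.

Let $\ell_{[r,t]}$ be the effective length of the part of the path between times $r$ and $t$. Then
\begin{equation}
|X_t|\le\operatorname{diam}X_{[0,t]}\le\ell_t\le L_t,\qquad
\ell_{[r,t]}\le\ell_t\le L_r+\ell_{[r,t]} .
\label{geo}
\end{equation}
The upper bounds follow by dropping constraints in Eq.~(\ref{sweep}); $\ell_t\le L_t$ is the Hotelling--Naiman tube inequality \cite{tube}. To obtain the lower bound by the diameter, slice the tube perpendicular to a longest chord. Each slice through the chord has area at least $\sigma$, and a half-ball lies beyond each end.

The constraint in Eq.~(\ref{sweep}) tightens as $R$ grows, so $\ell_t$ is nonincreasing in $R$ (see Ref.~\onlinecite{CDT} for a related inequality for convex bodies). Since the total volume of the tube is nondecreasing in $R$, it must be continuous in $R$. The tube of a path displaced by at most $\delta$ lies between the original tubes of radii $R\pm\delta$. Hence $\ell_t$ is continuous under uniform convergence of paths. For $d=1$, $\ell_t$ is simply the span of the path.

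\subsection{Target Problem}
\label{targ}

At fixed $t$, the reversed path $r\mapsto X_t-X_{t-r}$ has the same law as $X$ and the same effective length. Its initial velocity is $v_t$. Averaging Eq.~(\ref{sweep}) therefore gives the time-dependent rate coefficient
\begin{equation}
k_{\rm targ}(t)=\frac{d}{dt}\E V_t=\kappa\,\Prob^*(\theta\ge t),\qquad
\theta=\inf\{r>0:\ |Rn+X_r|<R\}.
\label{flux}
\end{equation}
Under $\Prob^*$, $n$ is uniform and $v_0$ has density $\sqrt{2\pi}\,(n\cdot v)_+f_{\rm eq}(v)$. Thus $\theta$ is the return time of a particle emitted from the sphere with the equilibrium flux. Equation~(\ref{flux}) is of the reactive flux type familiar in rate theory \cite{BSM}.

The process $X_r$ has the same law as $\gamma^{-1}\widetilde X_{\gamma r}$, where $\widetilde X$ has unit friction. Consequently,
\begin{equation}
\frac{k_{\rm targ}(t)}{\kappa}=
\Prob^*\bigl(|\widetilde X_r+\gamma Rn|\ge\gamma R\ \text{ for all }r\le\gamma t\bigr).
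\end{equation}
The forbidden balls are tangent to each other at the origin and grow with $\gamma$. The time interval grows as well, so the event shrinks as $\gamma$ increases.

The decrease is strict. For $\gamma'>\gamma\ge0$ and $t>0$, the path can stay in the half-space $n\cdot x\ge0$ until $\gamma t$ and then enter the larger ball before $\gamma't$. This has positive probability, because the velocity process has full support among continuous paths. As $\gamma\to\infty$ the balls fill the half-space $n\cdot x<0$, which $\widetilde X$ enters with probability one.

Thus $k_{\rm targ}(t)$ at each $t>0$, and with it the steady-state constant $k_{\rm targ}$, decreases strictly from $\kappa$ to zero as the friction increases.

\section{Trapping Problem in the Low Friction Regime}
\label{s3}

We now show that a small friction always accelerates trapping. Lengths and times are measured in units of $1/(c\sigma)$. The friction and the radius become
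\begin{equation}
g=\frac{\gamma}{c\sigma},\qquad\rho=c\sigma R,
\end{equation}
with $\rho=3\phi/4$ for $d=3$. The rate constant is given by
\begin{equation}
\frac{\kappa}{k_{\rm trap}}=\bar vT,\qquad T=\langle\T\rangle,\qquad
\T(v)=\int_0^\infty\E_ve^{-\ell_t}dt .
\end{equation}
At $g=0$ the survival probability is $S_0(t)=\langle e^{-|v|t}\rangle$ and the mean lifetime is $T_0=\langle|v|^{-1}\rangle$.

First we bound the long-time tail. Given the velocity at the start of a time block of length $t_0$, each component of the displacement is Gaussian with variance
\[
\frac2g\int_0^{t_0}(1-e^{-gr})^2dr\ge K^{-1}\min(gt_0^3,\,t_0/g).
\]
Put $t_g=g^{-1/3}+g$. For $x\ge1$ and $t_0=Kx^2t_g$ with $K$ large, this variance exceeds $4x^2$. The displacement is then at most $x$ with probability less than $1/2$. The Markov property and Eq.~(\ref{geo}) give $\Prob_v(\ell_t\le x)\le2^{1-t/t_0}$. Choosing $x=(t/t_g)^{1/3}$, we find
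\begin{equation}
\E_ve^{-\ell_t}\le K\exp[-(t/t_g)^{1/3}/K]
\label{tail}
\end{equation}
for all $v$ and $\rho$. In particular $\T$ is bounded for each $g>0$. As $g\to0$, times $t>1/g$ contribute less than any power of $g$.

We shall also use the scaled variables $h=g^{1/3}$, $v_0=hu$ and $t=\tau/h$. In these variables the path is
\begin{equation}
Y_\tau=u\,\frac{1-e^{-h^2\tau}}{h^2}+\sqrt2\int_0^\tau e^{-h^2(\tau-r)}W_r\,dr .
\label{Y}
\end{equation}
As $h\to0$ it converges, together with its derivative and uniformly on bounded intervals, to the random acceleration process $Y^0_\tau=u\tau+\sqrt2\int_0^\tau W_r\,dr$.

\subsection{One-Dimensional Case}

By Eq.~(\ref{tail}) and dominated convergence, $h\T(hu)$ tends to the mean lifetime $\Theta(u)$ of the process $Y^0$. We need a uniform estimate for $|u|\ge1$ and $h\le1$. For $\tau\le1$ the noise in Eq.~(\ref{Y}) changes the span by at most $2\sqrt2\,\tau\max_{[0,1]}|W|$. The survival probability therefore differs from $e^{-|u|\tau}$ by at most $K(\tau+|u|\tau^2)e^{-|u|\tau/2}$. For $\tau\ge1$ it is bounded by the geometric mean of its value at $\tau=1$ and the bound (\ref{tail}). Integrating over $\tau$,
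\[
\bigl|h\T(hu)-|u|^{-1}\bigr|\le Ku^{-2}.
\]
Now $T=\sqrt{2/\pi}\int_0^\infty e^{-h^2u^2/2}h\T(hu)\,du$. We subtract $1/u$ on $u\ge1$ and pass to the limit in the remainder. This gives
\begin{equation}
T=\sqrt{\frac2\pi}\left[\ln\frac1h+\frac{\ln2-\gamma_{\rm E}}2+\beta\right]+o(1),\qquad
\beta=\lim_{U\to\infty}\left[\int_0^U\Theta\,du-\ln U\right].
\label{beta}
\end{equation}
The Appendix shows that $3\beta=2\gamma_{\rm E}+\ln(3/2)+15/4$, and Eq.~(\ref{r1}) follows.

BBS write the constant as $A\exp[(3\pi-3+2\gamma_{\rm E})/2]$. Their sink model led to $A=1.45$, while their simulations were fitted by $A=6$. The exact limiting value is $A\approx5.442$.

\subsection{Two- and Three-Dimensional Cases}

For $d\ge2$ we compare the effective length with the chord $|X_t|$. The vector $X_t$ has a Gaussian density $p_t$, with variance $s_t^2=2(gt-1+e^{-gt})/g^2$ per component. Hence $\E e^{-|X_t|}=S_0(s_t)$. Using Eq.~(\ref{tail}) and $S_0(t)\le Kt^{-d}$, we have
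\begin{equation}
T-T_0=\int_0^{1/g}[S_0(s_t)-S_0(t)]\,dt-D+O(g^{d-1}),
\label{split}
\end{equation}
where
\begin{equation}
D=\int_0^{1/g}\E\bigl[e^{-|X_t|}-e^{-\ell_t}\bigr]dt .
\label{D}
\end{equation}
The integrand of $D$ is nonnegative for every path, whatever the trap radius. For $gt\le1$ we have $t(1-gt/3)\le s_t\le t$, and $|S_0'(t)|\le K(1+t)^{-d-1}$. The first term in Eq.~(\ref{split}) is therefore $O(g\ln g^{-1})$ for $d=2$. For $d\ge3$, since $t-s_t\sim gt^2/6$, dominated convergence gives
\begin{equation}
T-T_0=\frac g3\langle|v|^{-2}\rangle-D+o(g).
\label{split2}
\end{equation}

To evaluate $D$ we condition on $X_t=y$. For $r\le t$, Gaussian regression gives
\begin{equation}
v_r=b(r)X_t+\zeta_r,\qquad b(r)=s_t^{-2}\int_0^te^{-g|r-r'|}dr',
\label{reg}
\end{equation}
where $\zeta$ is centered and independent of $X_t$, and $\int_0^tb\,dr=1$. Each component of $\zeta_r$ has variance no larger than that of $v_r-X_t/t$, which is at most $2gt$. For $gt\le1$ we have $b\ge e^{-1}/t$ and $b=[1+O(gt)]/t$. Therefore
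\[
\E\bigl[|v_r|\bigm|y\bigr]\le(b^2|y|^2+2dgt)^{1/2}\le b|y|+Kgt^2/|y| .
\]
Integrating over $r$ and using $\ell_t\le L_t$ and $gt^3=\tau^3$, we obtain
\begin{equation}
0\le\E\bigl[e^{-|y|}-e^{-\ell_t}\bigm|y\bigr]\le Ke^{-|y|}\min(1,\tau^3/|y|).
\label{dom}
\end{equation}

At fixed $\tau$ and $y$, the conditioned path $X_{\xi t}$, $0\le\xi\le1$, converges in law to
\begin{equation}
\xi y+\tau^{3/2}Z_\xi,\qquad Z_\xi=\sqrt2\left(\int_0^\xi W_r\,dr-\xi\int_0^1W_r\,dr\right).
\label{bridge}
\end{equation}
Indeed, $X_{\xi t}-\xi X_t$ converges to $\tau^{3/2}Z_\xi$ by Eq.~(\ref{Y}). By Eq.~(\ref{reg}), the conditioning changes this difference by $O(gt)|y-X_t|$, which tends to zero.

Finally, $h^{1-d}p_t(y)\,dt$ tends to $(2\pi)^{-d/2}\tau^{-d}d\tau$ and is bounded by $K\tau^{-d}d\tau$. The product of this bound with (\ref{dom}) is integrable over $\tau$ and $y$ for $d=2,3$. Writing $\ell(y,\tau)$ for the effective length of the path (\ref{bridge}), we arrive at
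\begin{equation}
T_0-T\sim\alpha_d(\rho)\,g^{(d-1)/3},\qquad
\alpha_d(\rho)=\frac1{(2\pi)^{d/2}}\int_0^\infty\frac{d\tau}{\tau^d}\int dy\;
\E\bigl[e^{-|y|}-e^{-\ell(y,\tau)}\bigr].
\label{alpha}
\end{equation}
The coefficient is nonincreasing in $\rho$, because $\ell$ is. Replacing $\ell$ by the diameter, which exceeds $|y|$ with positive probability, gives a positive lower bound independent of $\rho$. Thus no concentration of traps is high enough to remove the initial rise.

The sink model of BBS amounts to replacing $\ell$ by the arc length $L$. This strictly increases $\alpha_d$, since paths of bounded diameter have bounded $\ell$ but can have arbitrarily large $L$. On the other hand, Eq.~(\ref{sweep}) shows that $\ell\uparrow L$ as $\rho\to0$, because the times of self-intersection have measure zero. The sink model therefore overestimates the initial rise at every $\phi>0$, and its coefficient becomes exact as $\phi\to0$.

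\subsection{Higher Dimensions}

For $d\ge4$ a lower bound on $D$ is sufficient. Fix $t$, $v_0\ne0$ and a realization of $W$. Then $v_r=v_0+\sqrt{2g}\,W_r+O(g)$ uniformly for $r\le t$. Expansion to second order gives
\begin{equation}
\frac{L_t-|X_t|}{g}\to\frac1{|v_0|}\int_0^t|W_r^\perp-\overline W{}^\perp|^2dr,
\label{exp2}
\end{equation}
where $\perp$ denotes the part normal to $v_0$ and the bar denotes the time average over $[0,t]$. The mean of this limit over $W$ is $(d-1)t^2/(6|v_0|)$.

We claim that $L_t-\ell_t=o(g)$. Suppose that at time $r$ a direction with $n\cdot v_r>0$ violates the constraint in Eq.~(\ref{sweep}) for some $r'<r$. If $v'$ is the mean velocity on $[r',r]$, then
\[
n\cdot v_r+(r-r')\frac{|v'|^2}{2\rho}<|v_r-v'|=O(\sqrt g).
\]
Thus $r-r'=O(\sqrt g)$, and uniform continuity of $W$ improves the right-hand side to $o(\sqrt g)$. The excluded directions therefore have $0<n\cdot v_r<o(\sqrt g)$. They contribute $o(g)$ to Eq.~(\ref{sweep}), as claimed.

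Fatou's lemma applied to Eq.~(\ref{D}) now gives $\liminf D/g\ge(d-1)\langle|v|^{-4}\rangle/3$. The Maxwell averages are $\langle|v|^{-2}\rangle=1/(d-2)$ and $\langle|v|^{-4}\rangle=1/[(d-2)(d-4)]$. By Eq.~(\ref{split2}),
\begin{equation}
\liminf_{g\to0}\frac{T_0-T}{g}\ge\frac1{(d-2)(d-4)},
\label{high}
\end{equation}
where the right-hand side is $+\infty$ for $d=4$.

\subsection{Turnover}

Equations (\ref{beta}), (\ref{alpha}) and (\ref{high}) show that $k_{\rm trap}(\gamma)>k_{\rm trap}(0)$ for all small $\gamma>0$. Section~\ref{targ} gives $k_{\rm trap}\le k_{\rm targ}\to0$ as $\gamma\to\infty$. At fixed $v_0$ and $W$ the path depends continuously on $g\ge0$, so $T$ is lower semicontinuous by Fatou's lemma. Hence $k_{\rm trap}$ attains its maximum, and does so at a finite, nonzero friction. This completes the proof of statements (i) and (ii).

\section{The Maximum in Three Dimensions}
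\label{s4}

We now take $d=3$ and put $\eta=\gamma R=g\rho$. We first find the probability $q=\Prob^*(\theta<\infty)$ of return to a single sphere, which depends only on $\eta$. Next we derive an identity that connects the return process with the trapping problem. Together they determine the maximum.

\subsection{Return to a Single Sphere}
\label{ret}

In this subsection $R$ is the unit of length. The friction is then $\eta\le1$, and Eqs.~(\ref{Y}) and (\ref{reg}) hold with $g$ replaced by $\eta$ and $h=\eta^{1/3}$.

We use two standard facts about level crossings \cite{AW}. The first is Bulinskaya's lemma: a continuously differentiable real process whose density is uniformly bounded near a level almost surely never touches that level tangentially. It applies to $|n+X_t|^2$ and to $|n+Y^0_\tau|^2$ on compact intervals of positive times. The second is Rice's formula: the mean number of inward crossings, weighted by a function of the velocity, is the integral of the weighted one-way flux.

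The first return is one of the inward crossings. With $y=n'-n$, it follows that
\begin{equation}
\E^*\bigl[1+|v_\theta|;\,\theta\in dt\bigr]\le\sqrt{2\pi}\,dt\int dn'\,p_t(y)\,
\E\bigl[(n\cdot v_0)_+(-n'\cdot v_t)_+(1+|v_t|)\bigm|X_t=y\bigr].
\label{rice}
\end{equation}
Let $z=1-n\cdot n'$, so that $dn'=2\pi\,dz$ with $0\le z\le2$. Put $b=b(0)=b(t)$. Each component of $\zeta_0$ and $\zeta_t$ has variance $w^2=1-b^2s_t^2\le\min(1,2\eta t)$. Given $X_t=y$,
\[
n\cdot v_0=n\cdot\zeta_0-bz,\qquad -n'\cdot v_t=-n'\cdot\zeta_t-bz .
\]
The positive part of each of these variables has $L^3$ norm at most $Kw\exp(-b^2z^2/6w^2)$. The conditional $L^3$ norm of $1+|v_t|$ is at most $K(1+|y|/s_t)$, and $(1+|y|/s_t)p_t(y)\le Ks_t^{-3}$. By H\"older's inequality, the right-hand side of Eq.~(\ref{rice}) is at most
\[
Ks_t^{-3}w^2\min(1,w/b)\,dt .
\]
For $t\le1/\eta$ we have $s_t\ge2t/3$ and $b\ge e^{-1}/t$, so that
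\begin{equation}
\E^*\bigl[1+|v_\theta|;\,h\theta\in d\tau\bigr]\le Kh^4\min(\tau^{-1/2},\tau^{-2})\,d\tau .
\label{ui}
\end{equation}
For $t\ge1/\eta$ we have $s_t^2\ge t/(K\eta)$, and these times contribute at most $K\eta^2=Kh^6$ in total. In particular,
\begin{equation}
\E^*\bigl[1+|v_\theta|;\,\theta<\infty\bigr]\le K\eta^{4/3}.
\label{wq}
\end{equation}

To find the limit, let $\theta_h$ and $\theta_0$ be the first times at which $n+Y$ and $n+Y^0$ enter the open unit ball. For $0<\delta<1$,
\[
h^{-4}\,\Prob^*(\delta<h\theta<\delta^{-1})=\frac1{2\pi}\int du\,(n\cdot u)_+\,e^{-h^2u^2/2}\,
\Prob_u(\delta<\theta_h<\delta^{-1}).
\]
For $n\cdot u>0$ the limiting path has no tangential contacts, so $\theta_h\to\theta_0$ almost surely. By Eq.~(\ref{Y}), a return in this time window requires
\[
|u|(1-e^{-\delta})\le2+\sqrt2\,\delta^{-1}\max_{[0,1/\delta]}|W| .
\]
The probability of this event has a Gaussian tail in $|u|$, so we may let $h\to0$ under the integral. The bound (\ref{ui}) then allows $\delta\to0$. The result is
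\begin{equation}
q\sim C\eta^{4/3},\qquad C=\frac1{2\pi}\int du\,(n\cdot u)_+\,\Prob_u(\theta_0<\infty).
\label{C}
\end{equation}

The constant is positive because $Y^0_1$ has a positive density. To bound it from above, omit the weight $1+|v|$ in Eq.~(\ref{rice}) and use the Cauchy--Schwarz inequality. Since $hs_t\to\tau$, $b/h\to1/\tau$ and $w^2/h^2\to2\tau/3$,
\[
C\le\frac23\int_0^2dz\int_0^\infty\frac{d\tau}{\tau^2}\,
\E\Bigl(\mathcal N-z\sqrt{3/(2\tau^3)}\Bigr)_+^2=\frac{3^{2/3}\,\Gamma(5/6)}{2\sqrt\pi}<\frac23,
\]
where $\mathcal N$ is a standard normal variable.

Equation~(\ref{flux}) gives $k_{\rm targ}(t\to\infty)=\kappa(1-q)$, which proves statement (iii). The Collins--Kimball expression $\kappa/(1+\eta/\sqrt{2\pi})$ thus has the wrong leading correction.

\subsection{Steady-State Rate Constant}

We return to the units of Section~\ref{s3}, and let $g\to\infty$ and $\eta\to0$ at arbitrary relative rates. We need two bounds on $\T$. Since $\E_vL_t\le\bar vt+|v|/g$, Jensen's inequality gives
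\begin{equation}
\T(v)\ge e^{-|v|/g}/\bar v .
\label{low}
\end{equation}

For the upper bound, note that $\T$ depends only on the speed. The speed is a one-dimensional diffusion with stationary density $f(y)\propto y^2e^{-y^2/2}$. Its mean passage time from $|v|$ to $x$ is
\[
\frac1g\int_x^{|v|}\frac{dy}{f(y)}\int_y^\infty f\quad(|v|>x),\qquad
\frac1g\int_{|v|}^x\frac{dy}{f(y)}\int_0^yf\quad(|v|<x).
\]
For $1/M\le x\le M$ this is at most $K_M(1+|v|)/g$. By Eq.~(\ref{geo}) and the strong Markov property, $\T(v)$ exceeds $\T(x)$ by no more than this passage time. We average over $x\in[1/M,M]$ with weight $f$ and take $M$ large. For every $\epsilon>0$ this gives
\begin{equation}
\T(v)\le(1+\epsilon)T+K_\epsilon(1+|v|)/g .
\label{up}
\end{equation}

Next we introduce the usual corrector of averaging theory,
\[
\chi(v)=\int_0^\infty\bigl(\E_v|\tilde v_t|-\bar v\bigr)dt,
\]
where $\tilde v$ has unit friction. It satisfies $(\nabla^2-v\cdot\nabla)\chi=\bar v-|v|$ and $\langle\chi\rangle=0$. Also $|\nabla\chi|\le1$, because two velocities driven by the same noise approach each other as $e^{-t}$.

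Write $\dot\ell_t=|v_t|-\delta_t$, where $0\le\delta_t\le|v_t|$ is the loss due to overlap. By It\^o's formula,
\[
\frac{d}{dt}\E\bigl[\chi(v_t)e^{-\ell_t}\bigr]=
\E\bigl[\{g(\bar v-|v_t|)-\chi(v_t)\dot\ell_t\}\,e^{-\ell_t}\bigr].
\]
The left-hand side integrates to zero over $t>0$, by $\langle\chi\rangle=0$ and Eq.~(\ref{tail}). Furthermore $\int_0^\infty\E[\dot\ell_te^{-\ell_t}]dt=1$. Time reversal gives $\int_0^\infty\E[H(v_t)e^{-\ell_t}]dt=\langle H\T\rangle$ for any $H$ of polynomial growth. Combining these relations yields the exact identity
\begin{equation}
\bar vT-1=\frac1g\bigl\langle\chi|v|\T\bigr\rangle+J-\frac{J'}{g},
\label{id}
\end{equation}
where
\[
J=\int_0^\infty\E[\delta_te^{-\ell_t}]\,dt,\qquad
J'=\int_0^\infty\E[\chi(v_t)\delta_te^{-\ell_t}]\,dt .
\]
The Cauchy--Schwarz inequality gives $J'^2\le\langle\chi^2|v|\T\rangle J$.

The time reversal that led to Eq.~(\ref{flux}) also gives
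\[
J=\bar v\,\E^*\Bigl[\int_\theta^\infty e^{-\ell_t}dt;\ \theta<\infty\Bigr].
\]
Apply the strong Markov property at $\theta$, together with Eqs.~(\ref{geo}), (\ref{wq}), (\ref{low}) and (\ref{up}). This leads to
\begin{equation}
\E^*\bigl[e^{-L_\theta-|v_\theta|/g};\,\theta<\infty\bigr]\le J\le
(1+\epsilon)\,\bar vTq+K_\epsilon\eta^{4/3}/g .
\label{J}
\end{equation}

We can now take the limit. By Eqs.~(\ref{up}) and (\ref{J}), the right-hand side of Eq.~(\ref{id}) is at most $K(T+1)(g^{-1}+\eta^{4/3})$ in absolute value. Since $T$ is finite, $\bar vT\to1$. Equations (\ref{low}) and (\ref{up}) then show that $\T(v)\to1/\bar v$, with $\T(v)\le K(1+|v|)$. Hence $\langle\chi|v|\T\rangle\to\langle\chi|v|\rangle/\bar v$ and $J'\to0$.

The upper bound in Eq.~(\ref{J}) gives $\limsup J/\eta^{4/3}\le C$. In the scaled variables of Section~\ref{ret}, $L_\theta/\rho$ and $v_\theta/\eta^{1/3}$ converge to finite limits on the event $\theta_0<\infty$. Since $\rho=\eta/g\to0$, the exponential in the lower bound tends to one there. Fatou's lemma gives $\liminf J/\eta^{4/3}\ge C$.

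It remains to compute $\langle\chi|v|\rangle$, which is the time integral of the speed autocovariance. With $r=e^{-t}$, expansion of $|v|$ in the Laguerre polynomials $L_j^{1/2}(v^2/2)$ gives
\[
\E|\tilde v_0||\tilde v_t|=\bar v^2\,{}_2F_1\bigl(-\tfrac12,-\tfrac12;\tfrac32;r^2\bigr)
=\frac2\pi\left[3\sqrt{1-r^2}+(1+2r^2)\frac{\arcsin r}{r}\right].
\]
Subtracting $\bar v^2=8/\pi$ and integrating against $dr/r$, we find $\langle\chi|v|\rangle=1-8(1-\ln2)/\pi=a\bar v$. Since $1/g=3\phi/(4\gamma R)$, the main result of this subsection is
\begin{equation}
\frac{\kappa}{k_{\rm trap}}-1\sim\frac{3a}{4}\,\frac{\phi}{\gamma R}+C(\gamma R)^{4/3},
\qquad\frac{\phi}{\gamma R}\to0,\quad\gamma R\to0 .
\label{main}
\end{equation}

\subsection{Position and Height of the Maximum}

Let $\phi\to0$ and choose any maximizer $\gamma_*$ for each $\phi$. Comparison with $\eta=\phi^{3/7}$ in Eq.~(\ref{main}) shows that $\limsup\bar vT\le1$ at $\gamma_*$. We must check that $\gamma_*$ lies in the range where Eq.~(\ref{main}) holds.

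Suppose that $g\to g_0<\infty$ along a subsequence. By $\ell_t\le L_t$ and Fatou's lemma, $\liminf\bar vT$ is at least $\bar v\int_0^\infty\E e^{-L_t}dt$ evaluated at $g_0$. This exceeds one by the strict Jensen inequality, a contradiction.

Suppose instead that $\eta\ge\eta_0>0$ along a subsequence. By Section~\ref{s2}, $k_{\rm trap}$ is at most $k_{\rm targ}$ evaluated at $\eta_0$. At $\eta_0$ the law of $\theta/\rho$ is fixed, so Eq.~(\ref{flux}) gives $\E\ell_t\to\bar v[1-q(\eta_0)]t$ as $\rho\to0$. Hence $\liminf\bar vT\ge1/[1-q(\eta_0)]>1$, again a contradiction.

Equation~(\ref{main}) therefore applies at $\gamma_*$. Put $\eta=x\eta_*$ with $\eta_*=(9a\phi/16C)^{3/7}$. The right-hand side of Eq.~(\ref{main}) becomes
\[
C\eta_*^{4/3}\left(\frac4{3x}+x^{4/3}\right).
\]
The bracket diverges as $x\to0$ and as $x\to\infty$, and has its only minimum, $7/3$, at $x=1$. Thus $x\to1$ at the maximizer, which proves Eq.~(\ref{r2}).

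For comparison, the dilute formula of BBS is
\[
\frac{k_{\rm trap}}{\kappa}\approx
\frac{\pi/4+5.964\,(\varepsilon/\phi)^{2/3}}{(1+\varepsilon)\bigl[1+5.964\,(\varepsilon/\phi)^{2/3}\bigr]},
\qquad\varepsilon=\frac{\gamma R}{\sqrt{2\pi}} .
\]
Near the maximum its two corrections scale as $(\phi/\gamma R)^{2/3}$ and $\gamma R$. It therefore predicts that both $\gamma_*R$ and the deficit are of order $\phi^{2/5}$. Equation~(\ref{main}) corrects the power in each of the two terms.

\section{Summary}
\label{s5}

The distinction between the target and trapping problems proposed by BBS holds for the full Langevin dynamics, in every dimension and at every concentration. The target rate is monotone because rescaling the friction produces a nested family of tangent spheres. The trapping rate rises initially because bent paths sweep more volume than their chords, and this gain outweighs the shortening of the chords by friction.

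In one dimension the constant that previously had to be fitted is now known in closed form. In three dimensions the maximum is set by a balance between speed fluctuations, which cost a fraction $3a\phi/(4\gamma R)$ of the rate, and returns of slow particles, which cost $C(\gamma R)^{4/3}$. This balance gives the exponents $3/7$ and $4/7$.

We have not shown that $k_{\rm trap}$ has only one local maximum, and for $d\ge4$ we have only a lower bound on its initial rise. The number $C$ is defined by a parameter-free hitting problem, but we have not found it in closed form.

\appendix
\section{The Constant in One Dimension}

Let $F_\Lambda(\xi,u)$ be the mean exit time of $Y^0$ from an interval of length $\Lambda$, starting at distance $\xi$ from the right end. Since $\int_0^\infty e^{-\Lambda}(\Lambda-\ell)_+d\Lambda=e^{-\ell}$,
\begin{equation}
\Theta(u)=\int_0^\infty d\Lambda\,e^{-\Lambda}\int_0^\Lambda F_\Lambda(\xi,u)\,d\xi .
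\label{Th}
\end{equation}
The bounded function $F$ solves $\partial_u^2F-u\,\partial_\xi F=-1$, with $F(0,u)=0$ for $u>0$ and $F(\xi,u)=F(\Lambda-\xi,-u)$. We follow the reduction of this problem to an integral equation by Masoliver and Porr\`a \cite{MP}. The function $\psi(\xi)=\partial_uF(\xi,0)$ is odd about the midpoint. In the known solution \cite{MP,Burk} it is bounded by a constant times $[\xi(\Lambda-\xi)]^{-1/6}$.

For $u>0$ the variable $\xi$ plays the role of time. We may therefore extend $\psi$ by zero and take the Laplace transform in $\xi$:
\begin{equation}
\hat F(p,u)=p^{-5/3}N(p^{1/3}u)+\hat\psi(p)\,\frac{\Ai(p^{1/3}u)}{p^{1/3}\Ai'(0)} .
\label{Lap}
\end{equation}
Here $N=\pi\,\mathrm{Gi}+\pi\Ai/\sqrt3$ is the bounded solution of $N''-uN=-1$ with $N'(0)=0$, and Gi is Scorer's function. We use the standard values \cite{DLMF}
\begin{gather*}
\Ai(0)=\sqrt3\,\mathrm{Gi}(0)=\frac{3^{-2/3}}{\Gamma(2/3)},\qquad
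\Ai'(0)=-\sqrt3\,\mathrm{Gi}'(0)=-\frac{3^{-1/3}}{\Gamma(1/3)},\\
\int_0^\infty\Ai\,du=\frac13,\qquad
\pi\int_0^U\mathrm{Gi}\,du=\ln U+\frac{2\gamma_{\rm E}+\ln3}3+o(1).
\end{gather*}
The first term of Eq.~(\ref{Lap}) does not depend on $\Lambda$, and it contributes $N(u)$ to Eq.~(\ref{Th}). By scaling, the integral of the second term over $u>0$ and $0<\xi<\Lambda$ has the form $Q\Lambda^2$. Thus
\begin{equation}
\beta=\frac13\left(2\gamma_{\rm E}+\ln3+\frac\pi{\sqrt3}\right)+2Q .
\label{b2}
\end{equation}

Now set $\Lambda=1$ and $G(\xi)=\xi^{2/3}-(1-\xi)^{2/3}$. Then $Q$ is the inverse transform of $\hat\psi\,p^{-5/3}/[3\Ai'(0)]$ at $\xi=1$. Because $\psi$ is odd about the midpoint,
\begin{equation}
Q=\frac{3^{1/3}\Gamma(1/3)}{6\,\Gamma(5/3)}\int_0^1\psi G\,d\xi .
\label{Q}
\end{equation}
Inverting Eq.~(\ref{Lap}) at $u=0$ and imposing $F(\xi,0)=F(1-\xi,0)$ gives the integral equation
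\begin{equation}
\int_0^1\frac{\psi(z)\,dz}{|\xi-z|^{2/3}}=\frac{3^{2/3}\Gamma(1/3)}2\,G(\xi).
\label{IE}
\end{equation}

Let $\mu(z)=[z(1-z)]^{-1/6}$, and let $P_j(z)$ be the Jacobi polynomial $P_j^{(-1/6,-1/6)}(2z-1)$. The classical spectral relation for this kernel \cite{PS} reads
\[
\int_0^1\frac{\mu(z)P_j(z)}{|\xi-z|^{2/3}}\,dz=\lambda_jP_j(\xi),\qquad
\lambda_j=\frac{2\pi\,\Gamma(j+2/3)}{\Gamma(2/3)\,j!}.
\]
With $m=j+1/3$, the norms are $\nu_j=\int_0^1\mu P_j^2dz=\Gamma(j+5/6)^2/[2m\,j!\,\Gamma(j+2/3)]$. The coefficients $G_j=\int_0^1\mu GP_j\,dz$ vanish for even $j$. For odd $j$, Rodrigues' formula and the reflection formula for $\Gamma$ give
\[
|G_j|=\frac{\sqrt3\,\Gamma(5/3)\,\Gamma(j+5/6)}{2\sqrt\pi\,j!\;m(m^2-1)} .
\]
Multiply Eq.~(\ref{IE}) by $\mu P_j$ and integrate. Parseval's identity for $\psi/\mu$ and $G$ in $L^2(\mu)$ then yields
\[
\int_0^1\psi G\,d\xi=\frac{3^{2/3}\Gamma(1/3)}2\sum_j\frac{G_j^2}{\lambda_j\nu_j}.
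\]
Substitution into Eq.~(\ref{Q}) gives
\[
6Q=\sum_{j\ \rm odd}\frac1{m(m^2-1)^2}
=\sum_{j\ \rm odd}\left[\frac1m-\frac{1/2}{m-1}-\frac{1/2}{m+1}+\frac{1/4}{(m-1)^2}-\frac{1/4}{(m+1)^2}\right].
\]
The last two terms telescope to $9/4$. The first three sum to
\[
\frac32-\sum_{j\ge0}\frac{(-1)^j}{j+1/3}=\frac32-\ln2-\frac\pi{\sqrt3}.
\]
Hence $6Q=15/4-\ln2-\pi/\sqrt3$, and Eq.~(\ref{b2}) becomes $3\beta=2\gamma_{\rm E}+\ln(3/2)+15/4$.

\begin{thebibliography}{99}

\bibitem{BBS} D. J. Bicout, A. M. Berezhkovskii and A. Szabo, J. Chem. Phys. \textbf{114}, 2293 (2001); arXiv:cond-mat/0012331.

\bibitem{BBSW} D. J. Bicout, A. M. Berezhkovskii, A. Szabo and G. H. Weiss, Phys. Rev. Lett. \textbf{83}, 1279 (1999).

\bibitem{MW} T. W. Marshall and E. J. Watson, J. Phys. A \textbf{18}, 3531 (1985).

\bibitem{MP} J. Masoliver and J. M. Porr\`a, Phys. Rev. Lett. \textbf{75}, 189 (1995); Phys. Rev. E \textbf{53}, 2243 (1996). See also J. N. Franklin and E. R. Rodemich, SIAM J. Numer. Anal. \textbf{5}, 680 (1968).

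\bibitem{Burk} T. W. Burkhardt, \textit{First Passage of a Randomly Accelerated Particle}, arXiv:1603.07017, Sec.~III.

\bibitem{sphere} K. R. Naqvi, S. Waldenstr{\o}m and K. J. Mork, J. Chem. Phys. \textbf{78}, 2710 (1983); G. R. Kneller and U. M. Titulaer, Physica A \textbf{129}, 514 (1985); M. E. Widder and U. M. Titulaer, J. Stat. Phys. \textbf{56}, 471 (1989).

\bibitem{aero} N. A. Fuchs, \textit{The Mechanics of Aerosols} (Pergamon, Oxford, 1964); R. Gopalakrishnan and C. J. Hogan, Aerosol Sci. Technol. \textbf{45}, 1499 (2011).

\bibitem{BBW} A. M. Berezhkovskii, D. J. Bicout and G. H. Weiss, J. Chem. Phys. \textbf{110}, 1112 (1999).

\bibitem{TVB} V. Tejedor, R. Voituriez and O. B\'enichou, Phys. Rev. Lett. \textbf{108}, 088103 (2012).

\bibitem{tube} H. Hotelling, Am. J. Math. \textbf{61}, 440 (1939); D. Q. Naiman, Ann. Statist. \textbf{14}, 896 (1986); I. Johnstone and D. Siegmund, Ann. Statist. \textbf{17}, 184 (1989).

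\bibitem{CDT} R. Chernov, K. Drach and K. Tatarko, Adv. Math. \textbf{353}, 431 (2019).

\bibitem{BSM} A. M. Berezhkovskii, K. Song and D. E. Makarov, arXiv:2607.05672.

\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \textit{Level Sets and Extrema of Random Processes and Fields} (Wiley, Hoboken, 2009).

\bibitem{DLMF} F. W. J. Olver \textit{et al.}, eds., \textit{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chap.~9.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, J. Reine Angew. Math. \textbf{165}, 4 (1931).

\end{thebibliography}
\end{document}
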